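\documentclass[preprint,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Quantum gravitational optics: a resolvable induced phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Vacuum polarization gives a photon in curved spacetime an induced phase and, for one polarization, a time advance. The phase has been argued to be local and undetectable, and the impossibility of resolving such advances underlies the criterion of infrared causality. We show that the phase is not local and that the advance can be resolved. We construct globally hyperbolic pp-waves, sourced by null dust of non-negative density, which contain a vacuum channel with alternating-gradient focusing. A pulse sent along the channel overtakes the Maxwell pulse by arbitrarily many pulse lengths, with probability arbitrarily close to one, at frequencies arbitrarily far below the cutoff of the effective theory. We prove this first for any nonzero coupling to the tidal Weyl curvature in any dimension $D\ge4$. We then prove it for the one-loop photon self-energy of QED, iterated to all orders, with dispersion and pair creation included. Infrared causality, if imposed on all positive-energy backgrounds, would therefore exclude QED. The pulse nevertheless stays inside the light cone.
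\end{abstract}
\maketitle

\section{Introduction}
In geometrical optics a light wave is described by a phase, whose gradient is tangent to the rays, and by an amplitude carried along them. Drummond and Hathrell \cite{DH} found that virtual electron pairs couple this phase to the curvature. In a vacuum gravitational field one of the two polarizations then has a superluminal phase velocity at low frequency. The study of such effects is known as quantum gravitational optics (QGO) \cite{Shore}. Ahmadi and Nouri-Zonoz \cite{AN} described them by an induced phase $\Phi$ added to the eikonal. They argued that $\Phi$ is a local quantity which can be absorbed in the amplitude, and that the uncertainty relation prevents its detection.

Later work has supported and sharpened the second statement. Hollowood and Shore obtained the one-loop phase at all frequencies \cite{HS} and showed that it stays perturbatively small for a shock wave \cite{HSshock}. Attempts to build up the effect with black holes did not succeed \cite{GH}. De Rham and Tolley \cite{dRT} argued that the advance over general relativity cannot be resolved where the effective field theory (EFT) is valid. This has become a consistency condition, called infrared causality \cite{casual}: the contribution of the EFT operators to the time delay of a wave of frequency $\omega$ should obey
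\begin{equation}
\Delta T_{\rm EFT}\gtrsim-1/\omega .
\label{IR}
\end{equation}
One may object that small advances can be stacked \cite{CEMZ}. Chen, de Rham, Margalit and Tolley \cite{surf} examined this for sequences of shock waves, and found that scattering and diffusion stop the accumulation before it becomes resolvable. The condition (\ref{IR}), and the impossibility of enhancing the Drummond--Hathrell advance within the EFT, are relied on in recent work \cite{Bucciotti,Jeong}, although time delays have also been questioned as a general diagnostic \cite{Deb}.

In this article we show that the induced phase is observable and that QED violates (\ref{IR}) by an arbitrarily large factor. Let $K$ be as large and $\eta>0$ as small as desired. We exhibit a globally hyperbolic solution of the Einstein equations with non-negative energy density, and a pulse with frequencies in $[\omega_0,2\omega_0]$ and duration of order $1/\omega_0$, with the following property. With probability at least $1-\eta$ the photon emerges more than $K/\omega_0$ ahead of the corresponding Maxwell pulse, while the expansion parameter of the EFT is less than $\eta$. The background is fixed, and QED is treated with the one-loop photon self-energy, as in the works above. Within that setting all errors are bounded.

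The mechanism is the alternating-gradient focusing used in accelerators \cite{CLS}. That periodic gravitational waves can trap geodesics in this way is known \cite{trap}. A phase proportional to the path length is also implicit in the constant refractive index of symmetric plane waves \cite{HS}, but those waves either defocus exponentially or are filled with matter. What is new here is that a vacuum channel can confine a wave packet while its mean tidal field is nonzero, and that the resulting advance survives diffraction, dispersion and absorption.

In section II we construct the channel and find its induced phase. Section III treats wave packets in the low-frequency theory. In section IV the derivative expansion is dropped and the electron loop is kept in full. Causality is discussed in section V.

\section{Geometrical optics and the induced phase in a focusing channel}
We set $\hbar=c=1$ and work in $D=d+2\ge4$ dimensions with the pp-wave metric
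\begin{equation}
ds^2=-2\,du\,dv+H(u,x)\,du^2+dx\cdot dx,\qquad
{\cal R}_{ij}\equiv R_{uiuj}=-\tfrac12\partial_i\partial_jH .
\label{metric}
\end{equation}
Geodesics parametrized by $u$ obey $\ddot x=\frac12\nabla H$, so positive eigenvalues of the tidal matrix ${\cal R}$ are focusing. The metric solves the Einstein equations with null dust of density $T_{uu}={\rm tr}\,{\cal R}/8\pi G$. In vacuum ${\cal R}$ is traceless and defocuses in some direction. We remove this instability by alternating its sign.

Let $A$ be an invertible, traceless, symmetric $d\times d$ matrix. Let $p(\tau)$ be smooth, of period one, zero near the integers, and normalized by $\int_0^1p\,d\tau=1$. We call $(p,A)$ a {\it stable cell} if, for each eigenvalue $\nu$ of $A$, the transfer matrix of
\begin{equation}
z''+\nu\,p(\tau)\,z=0
\label{Hill}
\end{equation}
over one period has half trace $t(\nu)$ with $|t(\nu)|<1$. Its eigenvalues are then distinct and of unit modulus, so all solutions of (\ref{Hill}) and their derivatives are bounded.

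Stable cells exist. For two thin lenses, $p=s_1\delta(\tau-\frac14)-s_2\delta(\tau-\frac34)$, multiplication of the transfer matrices gives
\begin{equation}
t(\nu)=1-\tfrac12\nu(s_1-s_2)-\tfrac18\nu^2s_1s_2 .
\end{equation}
For QED in four dimensions we take
\begin{equation}
A={\rm diag}(-1,1),\qquad s_1=3,\quad s_2=2,\qquad t(-1)=\tfrac34,\quad t(1)=-\tfrac14 .
\label{cell}
\end{equation}
For a general $A$, choose $s_2$ with $0<s_2|\nu|<4$ for all $\nu$, and choose $s_1$ slightly larger. Then $|t(\nu)|<1$, and the normalization is restored by moving the positive factor $s_1-s_2$ from $p$ to $A$. Finally we replace the delta functions by narrow smooth bumps of the same area. This preserves stability, because $t(\nu)$ changes continuously. The cell is kept fixed from now on.

Next we supply a source. Let $\chi(y)$ be smooth, equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge3$. Let $\sigma(y)\ge0$ be smooth, radial, supported in $1\le|y|\le4$ and equal to $1$ on $2\le|y|\le3$. Let $U$ be the radial solution of $\nabla^2U=\sigma$ which vanishes for $|y|\le1$. It grows logarithmically for $d=2$ and is bounded for $d>2$. Choose a smooth function $\varrho(\tau)$ of period one, zero near the integers, with $\varrho\ge|p|\max|\nabla^2(\chi\,y\cdot Ay)|$. A channel of radius $b$, made of $N$ cells of length $\ell$, is defined by
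\begin{equation}
H=-\frac{b^2}{\ell^2}\Big[p(\tau)\,\chi(y)\,y\cdot Ay+\varrho(\tau)\,U(y)\Big],\qquad
\tau=\frac u\ell\in[0,N],\quad y=\frac xb ,
\label{H}
\end{equation}
with $H=0$ for all other $u$.

Since ${\rm tr}\,A=0$, the function $\nabla^2(\chi\,y\cdot Ay)$ is supported where $\sigma=1$. Hence $T_{uu}\ge0$, and the dust is confined to $b\le|x|\le4b$. The gradient of $H$ is bounded, so the spacetime is geodesically complete. A pp-wave with Euclidean wave fronts is globally hyperbolic if $-H$ is bounded above by a subquadratic power of $|x|$ at infinity (Theorem 4.1 of \cite{FS}), and this holds here.

Inside the channel, $|x|\le b$, the metric is exactly the vacuum plane wave with ${\cal R}=pA/\ell^2$. The departures from this wave, $\delta H=H+p\,x\cdot Ax/\ell^2$ and $\delta{\cal R}={\cal R}-pA/\ell^2$, vanish for $|x|\le b$. Elsewhere they are bounded by $C|x|^2/\ell^2$ and $C/\ell^2$. Therefore, for every $n\ge0$,
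\begin{equation}
|\delta H|\le\frac{C|x|^{n+2}}{b^n\ell^2},\qquad \|\delta{\cal R}\|\le\frac{C|x|^n}{b^n\ell^2}.
\label{dH}
\end{equation}
Throughout, $C$ denotes a constant which may depend on $n$ and on the fixed dimensionless functions and matrices of the construction. It never depends on $N$, $\ell$, $b$, the frequency or the electron mass $m$.

Now take $D=4$ and consider the ray $x=0$. Classically it has constant $v$, so $v$ measures the arrival time. For a unit linear polarization $a$, the Drummond--Hathrell light cone changes the wave $e^{-i\omega v}$ into $e^{-i\omega v+i\Phi}$, where
\begin{equation}
\frac{d\Phi}{du}=\frac{\kappa\,\omega}{m^2}\,a\cdot{\cal R}a,\qquad \kappa=\frac{\alpha}{90\pi}.
\label{Phi}
\end{equation}
The coefficient and its sign are rederived in section IV. In the channel (\ref{cell}), with upper signs for $a=e_1$ and lower signs for $a=e_2$,
\begin{equation}
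\Phi(N\ell)-\Phi(0)=\mp N\kappa\,\varepsilon,\qquad \varepsilon\equiv\frac{\omega}{m^2\ell}.
\label{PhiN}
\end{equation}
The translation $u\to u+\ell$ maps each cell isometrically to the next, and preserves the ray, the wave vector and the polarization. Any function of the local values of these quantities is therefore periodic, whereas $\Phi$ is not. In contrast to \cite{AN} we conclude that
\begin{itemize}
\item the second derivative of $\Phi$ along the ray is of order $\alpha$, not $\alpha^2$;
\item $\Phi$ is not a local phase;
\item the relative phase $2N\kappa\varepsilon$ of the two polarizations accumulates between two flat regions, and no choice of splitting into amplitude and phase can remove it.
\end{itemize}
A large phase on a single ray is not yet a measurable advance. The obstacles found in \cite{surf} concern wave packets, to which we now turn.

\section{QGO and the wave optics of the channel}
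In the gauge $A_v=0$, the term in the Maxwell Lagrangian containing $H$ and the curvature couplings of \cite{DH} are all quadratic forms in $F_{vi}=\partial_vA_i$. The constraint which fixes $A_u$ is thus the flat one. The transverse components, taken proportional to $e^{-i\omega v}\psi(u,x)$, obey
\begin{equation}
i\partial_u\psi=\Big[-\frac{\nabla^2}{2\omega}-\frac\omega2H+\frac{\omega}{m^2}{\cal M}({\cal R})\Big]\psi ,
\label{wave}
\end{equation}
with no paraxial approximation. For QED,
\begin{equation}
{\cal M}({\cal R})=\frac{\alpha}{360\pi}\,\big(13\,{\rm tr}\,{\cal R}-4{\cal R}\big).
\label{MQED}
\end{equation}
In this section we allow any $d\ge2$ and any fixed linear map ${\cal M}$ from symmetric matrices to Hermitian matrices on a finite-dimensional polarization space. The mass $m$ then stands for the cutoff of the EFT. This includes the graviton equation of Einstein--Gauss--Bonnet theory used in \cite{surf}, eq.~(2.18) there. In that case ${\cal M}({\cal R})h$ is a multiple of the traceless part of ${\cal R}h+h{\cal R}$.

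We assume only that ${\cal M}$ does not vanish on all traceless matrices. This is true for (\ref{MQED}), and for Gauss--Bonnet gravitons when $D\ge5$. A generic traceless $A$ is then invertible and has ${\cal M}(A)\ne0$. Changing the sign of $A$ if necessary, section II gives a stable cell and a unit polarization $a$ with
\begin{equation}
{\cal M}(A)\,a=\mu\,a,\qquad\mu>0 .
\end{equation}
For QED and the cell (\ref{cell}), $a=e_1$ and $\mu=\kappa$.

Introduce the beam width $w=\sqrt{\ell/\omega}$ and the variables $Y=x/w$, $P=-i\nabla_Y$. Equation (\ref{wave}) becomes
\begin{equation}
i\partial_\tau\psi=\big[{\cal K}(\tau)+\varepsilon\,p\,{\cal M}(A)+\delta V\big]\psi,\qquad
{\cal K}=\tfrac12P^2+\tfrac12p\,Y\cdot AY .
\label{scaled}
\end{equation}
For $\varepsilon\le1$, the bounds (\ref{dH}) give $\|\delta V\|\le C(w/b)^n(1+|Y|)^{n+2}$ pointwise.

The propagator $S(\tau)$ of ${\cal K}$ does not depend on $\omega$. The Heisenberg operators $S^\dagger YS$ and $S^\dagger PS$ are linear in $Y$ and $P$, with coefficients given by solutions of (\ref{Hill}) and their derivatives. These coefficients are bounded. Hence, with $\|g\|_k=\sum_{|\beta|+|\gamma|\le k}\|Y^\beta P^\gamma g\|_{L^2}$,
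\begin{equation}
\|S(\tau)g\|_k\le C\|g\|_k\qquad\mbox{for all }\tau\ge0 .
\label{S}
\end{equation}
Neither scattering nor diffusion builds up, however long the channel is.

Fix a Schwartz function $F(s,Y)$ of unit $L^2$ norm, supported in $1\le s\le2$. The incoming pulse is $\psi_{\rm in}\,a$, where
\begin{equation}
\psi_{\rm in}(v,x)=\int\frac{d\omega}{\sqrt{2\pi\omega_0}}\;e^{-i\omega v}\,w^{-d/2}\,F\Big(\frac\omega{\omega_0},\frac xw\Big).
\label{pulse}
\end{equation}
We normalize waves so that the conserved $L^2$ norm counts quanta; $\int|\psi|^2d^dx$ is then the distribution of arrival times. We write $\varepsilon_0$ and $w_0$ for the values of $\varepsilon$ and $w$ at $\omega_0$, and assume $\varepsilon_0\le\frac12$.

Let $\psi_0$ be (\ref{pulse}) with $F$ replaced by $S(N)F$. Multiplication by $v$ is $-i\partial_\omega$ at fixed $x$. On the profile it acts as
\begin{equation}
-\frac i{\omega_0}\Big[\partial_s+\frac1{2s}\Big(Y\cdot\nabla_Y+\frac d2\Big)\Big].
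\end{equation}
Since $\partial_s$ commutes with $S(N)$, the bound (\ref{S}) gives
\begin{equation}
\|v\,\psi_0\|\le C/\omega_0\qquad\mbox{for all }N .
\label{vbound}
\end{equation}
Thus both the classical delay and its uncertainty remain of the order of one wavelength.

We compare the true solution with $\psi_0$ by Duhamel's inequality. If $\psi$ evolves unitarily under a Hamiltonian ${\cal H}(\tau)$, and a trial function $\tilde\psi$ has the same initial value, then
\begin{equation}
\|\psi(T)-\tilde\psi(T)\|\le\int_0^T\|(i\partial_\tau-{\cal H})\tilde\psi\|\,d\tau .
\label{Duhamel}
\end{equation}
The unitary evolution exists here. The scalar potential is smooth with bounded spatial derivatives of second and higher order \cite{Fujiwara}, and the matrix potential is bounded.

Take $\tilde\psi=\exp(-i\varepsilon\mu\int_0^\tau p)\,S(\tau)F\,a$. Its residual in (\ref{scaled}) is $-\delta V\tilde\psi$, whose norm is at most $C(w/b)^n\|F(s,\cdot)\|_{n+2}$ by (\ref{S}). We integrate over $0\le\tau\le N$, and then integrate the square over the frequency. The outgoing pulse satisfies
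\begin{equation}
\big\|\psi_{\rm out}(v,x)-\psi_0(v+\Delta,x)\,a\big\|\le CN\Big(\frac{w_0}b\Big)^n,\qquad
\Delta=\frac{N\mu}{m^2\ell}.
\label{EFT}
\end{equation}
The same estimate with $\Delta=0$ holds for the minimally coupled wave, ${\cal M}=0$, on the same spacetime. Put $K=\omega_0\Delta=N\mu\varepsilon_0$. Chebyshev's inequality, (\ref{vbound}) and (\ref{EFT}) give
\begin{equation}
{\rm Prob}\big(|v+\Delta|>\Delta/4\big)\le\Big[\frac CK+CN\Big(\frac{w_0}b\Big)^n\Big]^2 .
\label{prob}
\end{equation}
The same bound holds for the probability that the minimally coupled wave arrives with $|v|>\Delta/4$.

To make $K$ exceed a prescribed value $K_*$, choose
\begin{equation}
N=\Big\lceil\frac{K_*}{\mu\varepsilon_0}\Big\rceil,\qquad b=\frac{w_0}{\varepsilon_0},\qquad n=2 .
\label{choice}
\end{equation}
Then $N(w_0/b)^2\le(K_*/\mu+1)\,\varepsilon_0$, which tends to zero with $\varepsilon_0$.

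The conditions for the validity of the EFT are given in eq.~(2.30) of \cite{surf}. In our notation they are $mb\gg1$, $\omega^2|\partial_i\partial_jH|\ll m^4$, and $\omega\,\partial_u\ll m^2$ when acting on the profile. Here they read $\varepsilon_0^{-3/2}\gg1$, $\varepsilon_0^2\ll1$ and $\varepsilon_0\ll1$. None of them involves $N$. The transverse momenta are of order $1/w=m\sqrt\varepsilon$ and are also small. We have shown that
\begin{itemize}
\item every nonzero coupling of the form (\ref{wave}) to the traceless tidal matrix, however weak and of either sign, produces an advance of arbitrarily many pulse lengths;
\item the advance exceeds the spread of the general-relativistic arrival time by an arbitrarily large factor;
\item both statements hold arbitrarily far inside the range of validity of the EFT.
\end{itemize}

The construction differs from the balanced sources of \cite{surf} in only one essential respect. In four dimensions, two beams at $\zeta\equiv x_1+ix_2=\pm b$ give
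\[
H\propto-\ln|\zeta^2-b^2|={\rm const}+{\rm Re}\,\zeta^2/b^2+O(|\zeta|^4/b^4).
\]
Turning the pair through a right angle reverses the quadratic term. If this is done at alternate shocks, with strengths in the ratio $3:2$, one obtains the cell (\ref{cell}). When the beams are smoothed over discs of radius $b/2$, and the constant is absorbed in $v$, the bounds (\ref{dH}) hold with $n=2$. That is all (\ref{choice}) requires.

\section{QGO and the full one-loop polarization}
Equation (\ref{wave}) is the first term of an expansion in $\varepsilon$, and we have followed it over more than $1/\alpha\varepsilon$ cells. It might be feared that dispersion or pair creation destroys the pulse over such a distance. We now exclude this for QED in four dimensions, with the cell (\ref{cell}).

We quantize on the surfaces of constant $u$ in the gauge $A_v=0$ \cite{BKS}. Use the coframe $du$, $dv-\frac12H\,du$, $dx^i$. The spin connection drops out of the Dirac operator because $(\gamma^u)^2=0$, and the only change from flat space is $\partial_u\to\partial_u+\frac12H\partial_v$. For electrons as for photons, a quantum of longitudinal momentum $\omega_j$ at $x_j$ therefore feels the spin-independent potential $-\frac12\omega_jH(u,x_j)$. The vertices are those of flat space.

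We keep the one-photon sector, the one-pair sector and the vertex which connects them. Eliminating the pair gives the one-loop self-energy of the transverse photon, with the exact propagators of the background. Solving the coupled system sums all its iterations. This defines the approximation used in this section; no expansion in the curvature or its derivatives is made.

Let the electron carry a fraction $\xi$ of $\omega$. Put $x=\xi x_{e^-}+(1-\xi)x_{e^+}$ and $r=m(x_{e^-}-x_{e^+})$, and let $q$ be the momentum conjugate to $r$. In flat space the motion of $x$ separates. The internal state is $(a,f)$, where $a\in\mathbb C^2$ is the photon polarization and $f(\xi,q)\in\mathbb C^4$ is the pair amplitude, with measure $d\xi\,d^2q$. In units of $m^2/\omega$, the internal energy of the pair is
\begin{equation}
E=\frac{1+q^2}{2\xi(1-\xi)} .
\end{equation}
The pair component of a physical photon is the standard light-front wave function \cite{BKS}. In a suitable orthonormal basis of the four spin states it is
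\begin{equation}
\phi_a=\sqrt{\frac{\alpha}{2\pi^2}}\;\frac{\vartheta(E/\Lambda^2)}{1+q^2}\,
\big((2\xi-1)\,a\cdot q,\;a_1q_2-a_2q_1,\;a_1,\;a_2\big).
\label{phi}
\end{equation}
We have inserted a smooth cutoff $\vartheta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Write $\|\phi_a\|^2=(1-Z)|a|^2$. Then $1-Z=\frac\alpha{3\pi}\ln\Lambda^2+O(\alpha)$, which is the usual charge renormalization. We take $\Lambda$ large but below the Landau pole, so that $Z>0$. All constants $C$ below are independent of $\Lambda$ and of $\alpha\le1$.

The flat internal Hamiltonian is the self-adjoint operator
\begin{equation}
{\sf h}\,(a,f)=\Big(-Z^{-1/2}\phi^\dagger E\big(f-Z^{-1/2}\phi_a\big),\;E\big(f-Z^{-1/2}\phi_a\big)\Big),
\label{h}
\end{equation}
where $\phi^\dagger$ is the adjoint of $a\mapsto\phi_a$. Its off-diagonal part is the QED vertex with bare coupling $\alpha/Z$. Its photon--photon part is the counterterm which keeps the photon massless.

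The physical photons $\Psi_a=(\sqrt Z\,a,\phi_a)$ have norm $|a|$ and satisfy ${\sf h}\Psi_a=0$. If a vector $J=(J_\gamma,J_{\rm pair})$ is orthogonal to all of them, then $\sqrt Z\,J_\gamma+\phi^\dagger J_{\rm pair}=0$. It follows from (\ref{h}) that
\begin{equation}
{\sf h}\,\big(0,E^{-1}J_{\rm pair}\big)=J .
\label{inverse}
\end{equation}

The potential of the pair is $-\frac\omega2[\xi H(x_{e^-})+(1-\xi)H(x_{e^+})]$. Its quadratic part separates exactly into a function of $x$ and a function of $r$. In the variables of section III the evolution equation is
\begin{equation}
i\partial_\tau\Psi=\Big[{\cal K}(\tau)+\frac{\sf h}\varepsilon+\varepsilon\,p\,W+\delta V\Big]\Psi,\qquad
W=\tfrac12\,\xi(1-\xi)\,r\cdot Ar ,
\label{full}
\end{equation}
where $W$ is zero on the photon sector and $\delta V$ comes from $\delta H$. Since $1/mw=\sqrt\varepsilon\le1$, the bounds (\ref{dH}) give
\begin{equation}
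|\delta V|\le C(w/b)^n\,(1+|Y|+|r|)^{n+2}.
\label{dV}
\end{equation}
For each $\xi$ the diagonal part of (\ref{full}) is a Schr\"odinger operator of the kind met in section III, and the vertex is bounded. The evolution is therefore unitary and (\ref{Duhamel}) applies.

We first compute the mean tidal energy of the pair. Without the cutoff, the Fourier transform of (\ref{phi}) for a real unit vector $a$ has
\begin{equation}
|\phi_a(\xi,r)|^2=\frac\alpha{2\pi^2}\Big[K_0^2(|r|)+\big(1-4\xi(1-\xi)(a\cdot\hat r)^2\big)K_1^2(|r|)\Big],
\end{equation}
where $K_0$ and $K_1$ are modified Bessel functions. Using $\int_0^\infty r^3K_0^2\,dr=\frac13$ and $\int_0^\infty r^3K_1^2\,dr=\frac23$, we find for any symmetric matrix $B$
\begin{eqnarray}
\frac12\int d\xi\,d^2r\;\xi(1-\xi)\,(r\cdot Br)\,|\phi_a|^2
&=&\frac\alpha{4\pi}\Big[\frac{{\rm tr}B}6-\frac{{\rm tr}B+2\,a\cdot Ba}{45}\Big]\nonumber\\
&=&\frac{\alpha}{360\pi}\big(13\,{\rm tr}B-4\,a\cdot Ba\big).
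\end{eqnarray}
This reproduces both Drummond--Hathrell coefficients in (\ref{MQED}). The picture of a virtual cloud subject to tides is due to \cite{HStidal}; the momentum density of the photon on the light front is studied in \cite{FC}.

In momentum space the cutoff affects this integral only where $1+q^2\ge2\xi(1-\xi)\Lambda^2$. There the integrand is at most $C\alpha\,\xi(1-\xi)(1+q^2)^{-2}$, so the change is $O(\alpha/\Lambda^2)$. A rotation through a right angle exchanges $e_1$ with $e_2$ and reverses $A$. Hence
\begin{equation}
\langle\Psi_a,W\Psi_a\rangle=\pm\kappa_\Lambda,\qquad\kappa_\Lambda=\kappa\,[1+O(\Lambda^{-2})]>0,
\label{kL}
\end{equation}
with the upper sign for $a=e_1$ and the lower sign for $a=e_2$.

The two polarizations do not mix under ${\sf h}$ and $W$. Indeed, consider the reflection which reverses $a_2$ and $q_2$ and multiplies $f$ by ${\rm diag}(1,-1,1,-1)$. It commutes with ${\sf h}$, $E$ and $W$. Under it $\Psi_{e_1}$ is even and $\Psi_{e_2}$ is odd.

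Fix $a=e_1$ or $e_2$ and an integer $n\ge2$. We solve the internal equation $i\varepsilon\partial_\tau\Xi=({\sf h}+\varepsilon^2pW)\Xi$ approximately by the adiabatic expansion \cite{adiabatic}
\begin{equation}
\Xi(\tau)=\exp\Big(-\frac i\varepsilon\int_0^\tau\sum_{k=2}^n\varepsilon^k\lambda_k\,d\tau'\Big)\sum_{k=0}^n\varepsilon^k\Psi_k(\tau).
\label{Xi}
\end{equation}
Here $\Psi_0=\Psi_a$, $\Psi_1=0$, and $\Psi_k=(0,f_k)$ for $k\ge2$. At order $\varepsilon^k$, with $2\le k\le n$, the equation reads
\begin{equation}
{\sf h}\Psi_k=J_k\equiv i\Psi_{k-1}'-pW\Psi_{k-2}+\sum_{j=2}^k\lambda_j\Psi_{k-j}.
\label{rec}
\end{equation}
The unknown $\lambda_k$ multiplies $\Psi_0$, and we fix it by requiring $\langle\Psi_0,J_k\rangle=0$. By the reflection symmetry, $J_k$ is also orthogonal to the other physical photon. So (\ref{inverse}) solves (\ref{rec}), with $f_k=E^{-1}(J_k)_{\rm pair}$. The first two coefficients are
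\begin{equation}
\lambda_2=\pm\kappa_\Lambda\,p,\qquad\lambda_3=-i\,\frac d{d\tau}\langle\Psi_0,\Psi_2\rangle .
\label{l23}
\end{equation}
By induction, $\lambda_k$ and $f_k$ are polynomials in $p$ and its derivatives with no constant term. They therefore vanish near integer $\tau$.

Since $W$ is unbounded and $\Lambda$ is large, the size of these terms needs an estimate. Say that $f(\xi,q)$ has order $-j$ if it is supported in $E\le2\Lambda^2$ and
\begin{equation}
|\partial_q^\beta f|\le C_\beta\sqrt\alpha\,(1+|q|)^{-j-|\beta|}\qquad\mbox{for all }\beta,
\end{equation}
with $C_\beta$ independent of $\xi$, $\alpha$ and $\Lambda$. Derivatives of the cutoff are supported where $1\le E/\Lambda^2\le2$, and there each one gains a factor $(1+|q|)^{-1}$. So $\phi_a$ has order $-1$.

The operators $W=-\frac12\xi(1-\xi)A_{ij}\partial_{q_i}\partial_{q_j}$ and $E^{-1}$ each lower the order by two. If $f$ has order $-3$, integration over $q$ gives $|\langle\phi_a,f\rangle|\le C\alpha$ and $\|(1+|r|)^kf\|\le C\sqrt\alpha$ for every $k$.

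Suppose that $f_j$ has order $-3$ and $|\lambda_j|\le C\alpha$ for $2\le j<k$, and likewise for their $\tau$ derivatives. Then every term of $J_k$ except $\lambda_k\Psi_0$ is a pair amplitude of order $-3$. It follows that $|\lambda_k|\le C\alpha$, that $(J_k)_{\rm pair}$ has order $-1$, and that $f_k$ has order $-3$. The $\tau$ derivatives obey the same bounds. This completes the induction.

The terms left over in the internal equation are, apart from the exponential in (\ref{Xi}),
\[
i\varepsilon^{n+1}\Psi_n'-\varepsilon^{n+1}pW\Psi_{n-1}-\varepsilon^{n+2}pW\Psi_n+\sum_{j+l>n}\varepsilon^{j+l}\lambda_j\Psi_l .
\]
In the last sum $j\le n$, so $l\ge1$. All these terms are therefore pair amplitudes of order $-3$. The exponential is bounded on one cell. Also $\|\phi_a\|\le1$, and the $q$ derivatives of $\phi_a$ are uniformly square integrable. For $0\le\tau\le1$ we obtain
\begin{equation}
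\Big\|\Big(i\partial_\tau-\frac{\sf h}\varepsilon-\varepsilon pW\Big)\Xi\Big\|\le C\sqrt\alpha\,\varepsilon^n,\qquad
\big\|(1+|r|)^{n+2}\,\Xi\big\|\le C .
\label{res}
\end{equation}

Let ${\cal U}$ be the exact evolution (\ref{full}) through one cell, and let $g(Y)$ be a Schwartz function. We apply (\ref{Duhamel}) to the trial function $S(\tau)g\otimes\Xi(\tau)$. By (\ref{S}), (\ref{dV}) and (\ref{res}),
\begin{equation}
\big\|{\cal U}(g\otimes\Psi_a)-e^{-i\Theta}S(1)g\otimes\Psi_a\big\|\le
C\Big[\sqrt\alpha\,\varepsilon^n+\Big(\frac wb\Big)^n\Big]\|g\|_{n+2},
\label{one}
\end{equation}
where $\Theta=\sum_{k=2}^n\varepsilon^{k-1}\int_0^1\lambda_k\,d\tau$.

Because ${\cal U}$ and $S(1)$ are unitary, the right-hand side of (\ref{one}) also bounds $\big||e^{-i\Theta}|-1\big|\,\|g\|$. We may thus replace $\Theta$ by its real part $\theta$, at the cost of doubling $C$. By (\ref{l23}) the term $k=3$ integrates to zero. So $\theta$ is a real polynomial in $\varepsilon$ with
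\begin{equation}
\Big|\frac{d\theta}{d\varepsilon}\mp\kappa_\Lambda\Big|\le C\alpha\,\varepsilon^2 .
\label{theta}
\end{equation}

We now apply (\ref{one}) to $g=S(j)F$ for $j=0,\dots,N-1$. The norms $\|S(j)F\|_{n+2}$ are bounded by (\ref{S}), and the $N$ errors add because ${\cal U}$ is unitary. For the incoming state $\psi_{\rm in}\otimes\Psi_a$, integration over the frequency gives our main estimate,
\begin{equation}
\big\|\Psi_{\rm out}-e^{-iN\theta(\varepsilon)}\,\psi_0\otimes\Psi_a\big\|\le
{\cal E}\equiv CN\Big[\sqrt\alpha\,\varepsilon_0^n+\Big(\frac{w_0}b\Big)^n\Big].
\label{main}
\end{equation}
The phase factor acts on each frequency component, through $\varepsilon=\omega/m^2\ell$.

Put $\Delta=N\kappa_\Lambda/m^2\ell$ and $K=\omega_0\Delta$. Since $v=-i\partial_\omega$, the bounds (\ref{vbound}) and (\ref{theta}) give
\[
\big\|(v\pm\Delta)\,e^{-iN\theta}\psi_0\big\|\le C\big(1/\omega_0+\varepsilon_0^2\Delta\big).
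\]
Chebyshev's inequality and (\ref{main}) then yield
\begin{equation}
{\rm Prob}\big(|v\pm\Delta|>\Delta/4\big)\le\Big[\frac CK+C\varepsilon_0^2+{\cal E}\Big]^2,\qquad
{\rm Prob}({\rm real\ pair})\le{\cal E}^2 .
\label{final}
\end{equation}

With the choice (\ref{choice}), taking $\mu=\kappa_\Lambda$, we have ${\cal E}\le C(K_*/\kappa_\Lambda+1)\,\varepsilon_0$. Taking first $K_*$ large and then $\varepsilon_0$ small proves the statement made in the introduction. More generally, for $b=w_0/\varepsilon_0$ and any $n$, one has ${\cal E}\le C\varepsilon_0$ as long as $N\le\varepsilon_0^{1-n}$. The full one-loop theory thus has the following properties.
\begin{itemize}
\item A photon polarized along $e_1$ arrives ahead of the Maxwell pulse by $\Delta\simeq N\alpha/(90\pi m^2\ell)$, and one polarized along $e_2$ is delayed by the same amount.
\item The advance $\omega_0\Delta$ can exceed any fixed power of $1/\varepsilon_0$ as $\varepsilon_0\to0$, while the probability of pair creation tends to zero.
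\item A pulse polarized along $e_1+e_2$ splits into two separated pulses. The effect can therefore be measured in a single spacetime, with no reference to a theory in which $\alpha=0$.
\end{itemize}

\section{Discussion}
We have found that the induced phase of QGO accumulates along a stable ray in vacuum, and that the associated time advance can be resolved with probability close to one. The cell needs no fine tuning, since stability and a nonzero mean tidal field are open conditions. If the dust is removed and the channel is extended to all $x$, the estimates hold with $w_0/b=0$. The spacetime is then Ricci flat everywhere, though no longer globally hyperbolic.

The advance does not carry the pulse outside the light cone. The reason is the familiar one that a ray ceases to be the fastest path beyond a conjugate point \cite{Penrose}. To see this explicitly, let $z$ be a complex Floquet solution of (\ref{Hill}). It is bounded, and ${\rm Im}(\bar zz')$ is a nonzero constant, so its argument changes monotonically and without bound. The real solution ${\rm Im}[\bar z(0)z(\tau)]$ therefore has a second zero.

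For any integer $n_0$ beyond this zero, Jacobi's criterion provides a real function $y(\tau)$, vanishing at $0$ and $n_0$, with $|y|\le1$ and
\[
I=\int_0^{n_0}\big(y'^2-\nu p\,y^2\big)\,d\tau<0 .
\]
Consider the null curve with $x=b\,y(\tau)$ along the corresponding eigenvector of $A$, and $dv/du=\frac12(\dot x^2+H)$. It stays in the channel and returns to the axis with $v$ lowered by $b^2|I|/2\ell$. Repeating it, we see that the light cone gains at least $\lfloor N/n_0\rfloor\,b^2|I|/2\ell$ on the axial ray. This exceeds $\Delta$ by a factor of order $(mb)^2/\kappa\gg1$.

What fails is therefore the use of the general-relativistic arrival time as the causal reference. Imposed on all globally hyperbolic backgrounds of non-negative energy, the condition (\ref{IR}) would force every coupling of the form (\ref{wave}) to the traceless tidal matrix to vanish. Electron loops generate such a coupling. We do not dispute the calculations of \cite{dRT,casual,surf} on the backgrounds considered there, but the condition needs a restriction on the background or on the ray. Asymptotic causality is not violated by (\ref{H}): the term $\varrho U$ delays the axis, relative to distant rays, by an amount of order at least $Nb^2/\ell\gg\Delta$.

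Our proof concerns a fixed background and the one-loop self-energy. For the effects left out we have only power counting. Two-loop terms should change $\kappa$ by a relative amount of order $\alpha$. Photon splitting should have an amplitude of order $\alpha^2\varepsilon_0^2$ per cell, and hence of order $\alpha K\varepsilon_0$ in total. Neither is expected to alter the conclusion. Finally, the channel needs about $4\times10^4\,K/\varepsilon_0$ cells, so the result concerns observability in principle. Whether a comparable accumulation occurs in any astrophysical field remains open.

\end{document}
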